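\documentclass[11pt]{amsart}
\usepackage[top=2.8cm,bottom=2.8cm,left=2.4cm,right=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Hom}{Hom}
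\DeclareMathOperator{\Harm}{Harm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Level raising and diagonal cycles via cup products]
{Arithmetic level raising and diagonal cycles via cup products on a Shimura curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G18, 11R34, 14G35}

\begin{abstract}
We give a short proof of H.~Wang's ramified arithmetic level raising theorem for
the triple product of a Shimura curve. Under the same hypotheses we compute the
singular residue of the Gross--Schoen diagonal class. Both computations are done on
the curve, with no semistable model of the threefold and no weight spectral
sequence. The residue is a trilinear period of level $pN^+$. Wang's first
reciprocity law asserts a different value, and we show by an example of level $37$
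that it is false as stated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $l\geq5$ and three normalized newforms $f_1,f_2,f_3$ of weight $2$ on
$\Gamma_0(N)$. Here $N=N^+N^-$, the two factors are coprime, and $N^-$ is a product
of an odd number of distinct primes. To bound the Selmer group of
$f_1\otimes f_2\otimes f_3$ by the method of Bertolini--Darmon \cite{BD}, one raises
the level at a prime $p$ and studies the ramification at $p$ of the diagonal cycle on
the cube of a Shimura curve of discriminant $pN^-$. Wang \cite{W1} states two main
theorems in this direction. The \emph{ramified arithmetic level raising theorem}
describes the singular quotient of the Galois cohomology at $p$. The \emph{first
reciprocity law} evaluates the diagonal class in that quotient.

In this article we give a simpler proof of the first theorem, under its original
hypotheses. We do not prove the second as stated, because it is false. We give a
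counterexample, and we prove a formula which replaces it for every triple and every
prime allowed in \cite{W1}.

\subsection{Main results}
Let $\cO$ be the ring of integers of a finite extension of $\QQ_l$ containing the
Hecke eigenvalues of the $f_i$, let $\varpi$ be a uniformizer, and put
$\cO_n=\cO/\varpi^n$. A different ring for each form is allowed in
\S\ref{sec:triple}. Following \cite{W1}, call a prime $p$ \emph{$n$-admissible} if
\begin{enumerate}
\item $p\nmid Nl$ and $l\nmid p^2-1$;
\item $a_p(f_i)\equiv\epsilon_i(p+1)\pmod{\varpi^n}$ for signs $\epsilon_i$ with
$\epsilon_1\epsilon_2\epsilon_3=1$.
\end{enumerate}
Let $\TT$ be the Hecke algebra over $\cO$ of the $N^-$-new cusp forms of level $N$.
Write $I_{i,n}$ for the ideal generated by $\varpi^n$, the $T_q-a_q(f_i)$ for
$q\nmid N$, and the $U_q-a_q(f_i)$ for $q\mid N$. Put $\fm_i=I_{i,1}$. At level $Np$
define $I^{[p]}_{i,n}$ by the same generators, with $U_p-\epsilon_i$ in place of
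$T_p-a_p(f_i)$.

Let $B$ be the definite quaternion algebra of discriminant $N^-$, with Shimura sets
$X^B$ and $X^B_0(p)$ of Eichler levels $N^+$ and $pN^+$. The functions on these sets
with values in a ring $\Lambda$ form the spaces $S^B_2(N^+,\Lambda)$ and
$S^B_2(pN^+,\Lambda)$. Let $X/\QQ$ be the Shimura curve of discriminant $pN^-$ and
Eichler level $N^+$. Denote by $\Phi$ and $\cX$ the component group and the character
group of its Jacobian at $p$, both tensored with $\cO$. Finally put
\[
\rT_i=\rH^1(\Xb,\cO(1))/I^{[p]}_{i,n},\qquad \rM=\rT_1\otimes\rT_2\otimes\rT_3 .
\]

\begin{thm}[Ramified arithmetic level raising]\label{thm:A}
Let $p$ be $n$-admissible. Suppose that for $i=1,2,3$
\begin{enumerate}
\item the residual Galois representation of $f_i$ is absolutely irreducible;
\item $S^B_2(N^+,\cO)_{\fm_i}$ is free of rank $1$ over $\TT_{\fm_i}$.
\end{enumerate}
Then $\rH^1_\sing(\QQ_p,\rM(-1))$ is free of rank $3$ over $\cO_n$, and
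\begin{align*}
\rH^1_\sing(\QQ_p,\rM(-1))
&=\bigoplus_{j=1}^3\Bigl(\cX/I^{[p]}_{j,n}\otimes
   \bigotimes_{i\neq j}\Phi/I^{[p]}_{i,n}\Bigr)\\
&\cong\bigoplus_{j=1}^3\bigotimes_{i=1}^3\Phi/I^{[p]}_{i,n}
=\bigoplus_{j=1}^3\bigotimes_{i=1}^3S^B_2(N^+,\cO)/I_{i,n}.
\end{align*}
The two equalities are canonical. The middle isomorphism is determined up to a unit
on each summand.
\end{thm}

This is \cite[Theorem 2 and Corollary 4.11]{W1}; the sum over $j$, omitted in the
first of these statements, is present in the second. Wang obtains the rank from
\cite[Theorem 5.17]{BD} by counting Frobenius eigenvalues \cite[Lemma 4.6]{W1}. To
identify the summands he blows up the cube of the integral model, analyzes the weight
spectral sequence of the resulting threefold, and computes the potential map of Liu
\cite{Liu}. We observe that the Frobenius eigenspaces already are the summands. They
can be read off from one short exact sequence on the curve
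(Proposition \ref{prop:ord}). The same sequence gives the results of \cite{BD} that
are needed, so we prove these too. Theorem \ref{thm:A} is proved in
\S\ref{sec:raising}.

To state the reciprocity law, let $\pi_\pm:X^B_0(p)\to X^B$ be the degeneracy maps.
For a point $e$ of either Shimura set, let $w(e)\in\{1,2,3\}$ be half the number of
units of the corresponding Eichler order. Put
\[
P_i=S^B_2(N^+,\cO_n)[I_{i,n}],\qquad
C_i=\bigl(S^B_2(pN^+,\cO_n)/(\operatorname{im}\pi_+^*+\operatorname{im}\pi_-^*)\bigr)
[I^{[p]}_{i,n}].
\]
We shall see that these modules are free of rank $1$, and that the $j$-th summand in
Theorem \ref{thm:A} is canonically dual to $C_j\otimes P_{j+1}\otimes P_{j+2}$, with
indices modulo $3$. Let $\Theta^{[p]}_n\in\rH^1(\QQ,\rM(-1))$ be the Abel--Jacobi
class of the diagonal in $X^3$, and let $\partial^{(j)}_p\Theta^{[p]}_n$ be the $j$-th
component of its singular residue.

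\begin{thm}[First reciprocity law, corrected]\label{thm:B}
Keep the hypotheses of Theorem \ref{thm:A}. For $\psi_1\in C_1$, $\phi_2\in P_2$ and
$\phi_3\in P_3$,
\[
(\partial^{(1)}_p\Theta^{[p]}_n,\ \psi_1\otimes\phi_2\otimes\phi_3)
=\pm\sum_{e\in X^B_0(p)}\frac{\psi_1(e)}{w(e)}
\bigl(\epsilon_3\,\phi_2(\pi_+e)\phi_3(\pi_-e)
-\epsilon_2\,\phi_2(\pi_-e)\phi_3(\pi_+e)\bigr).
\]
The formulas for $j=2,3$ are obtained by permuting the indices cyclically.
\end{thm}

By the projection formula, the left side is a cup product of three classes in the
$\rH^1$ of $X$ over $\QQ_p^{\mathrm{ur}}$. Such a product is a sum of tame symbols at
the nodes (Proposition \ref{prop:cup}). The idea comes from topology: it imitates the
description of the Johnson homomorphism by cup products on a mapping torus
\cite{Jo}, \cite[\S4]{Ha}. See \cite{DH} for cup products on graph manifolds, and
\cite{CEL} for a topological treatment of Ceresa classes over $\mathbf{C}((t))$.

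The closest earlier result is that of Shnidman--Sweeting \cite[Theorem E]{SS}. They
describe the ramification of the modified diagonal class for general semistable
curves, using the weight spectral sequence of a blown-up triple product. Their
formula (4), evaluated on a graph cohomology class and two harmonic functions
vanishing on their base divisor, reduces up to sign to the sum in
Proposition \ref{prop:cup}. So Theorem \ref{thm:B} is in substance a case of their
more general formula, and our contribution to it is the short proof. We do not use
their result.

\subsection{The symmetric cube motive}
Under the hypotheses of Theorem \ref{thm:A}, it is asserted in
\cite[Theorems 4 and 4.12]{W1} that
\begin{equation}\label{eq:wang}
(\partial^{(j)}_p\Theta^{[p]}_n,\ \phi_1\otimes\phi_2\otimes\phi_3)
=(p+1)^3\sum_{z\in X^B}\phi_1(z)\phi_2(z)\phi_3(z).
\end{equation}
The $\phi_i$ are written there as elements of $S^B_2(N^+,\cO)[I_{i,n}]$. Read
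literally that module is zero, since $\varpi^n\in I_{i,n}$, and the assertion is
empty. We take $\phi_i\in P_i$, as its application in \cite[\S5.3]{W1} requires. That
application is to the case $f_1=f_2=f_3$.

\begin{thm}\label{thm:C}
Keep the hypotheses of Theorem \ref{thm:A}.
\begin{enumerate}
\item If $f_1=f_2=f_3$, then $\Theta^{[p]}_n=0$.
\item Let $N=N^-=37$, $\cO=\ZZ_5$, $n=1$, $p=47$, and let $f_1=f_2=f_3$ be the newform
with $a_2=0$. Then the hypotheses hold, and the right side of \eqref{eq:wang} is
nonzero when the $\phi_i$ are nonzero.
\end{enumerate}
Hence \eqref{eq:wang} is false, however the isomorphism in Theorem \ref{thm:A} and
the pairing are normalized.
\end{thm}

This is proved in \S\ref{sec:cube}, independently of Theorem \ref{thm:B}. It shows
that the class used in \cite[Theorem 5]{W1} to bound the symmetric cube Selmer group
is zero. We neither prove nor disprove the vanishing of that Selmer group. A version
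of \eqref{eq:wang} is also quoted in \cite{W2}. All our references to \cite{W1} are to
the arXiv text of April 2020.

\subsection{Notations and conventions}
Cohomology of schemes is \'etale, and a bar denotes base change to an algebraic
closure. The symbol $\pm$ in front of a formula is a universal sign, fixed by the
conventions for cup products and connecting maps.

We write $L=\QQ_p^{\mathrm{ur}}$, and $F$ for the arithmetic Frobenius. The field $L$
has $l$-cohomological dimension $1$. For an unramified $G_{\QQ_p}$-module $A$ of
$l$-power order, tame inertia and inflation--restriction give
\begin{equation}\label{eq:sing}
\rH^1(L,A)=A(-1),\qquad
\rH^1_\sing(\QQ_p,A):=\rH^1(\QQ_p,A)/\rH^1(\FF_p,A)=A(-1)^{F=1}.
\end{equation}

For a finite $\cO_n$-module $A$ put $A^*=\Hom(A,\cO_n)$, so that $A^{**}=A$. In
forming a submodule $A[I]$ we let Hecke operators act by the transposed
correspondences. This makes such submodules dual to quotients by $I$. It affects only
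the $U_q$ with $q\mid N^+$, which are conjugated by the Atkin--Lehner involution. It
does not affect $P_i$, which is spanned by the reduction of a primitive
Jacquet--Langlands transfer $f_i^B$, an eigenvector of that involution.

\section{Cohomology of totally degenerate curves}

\subsection{Orders along the special fiber}\label{sec:setup}
Let $\fX$ be a proper flat curve over $\cO_L$ with smooth geometrically connected
generic fiber $X_L$. Assume that its special fiber is a reduced curve $Y=Y_+\cup Y_-$,
where $Y_\pm$ is a disjoint union of projective lines $Y_z$, $z\in\cV_\pm$. Assume
that at each point $e$ of $\cE=Y_+\cap Y_-$ the scheme $\fX$ is \'etale locally
\[
uv=p^{w(e)},\qquad l\nmid w(e),
\]
with $u$ vanishing on $Y_+$ and $v$ on $Y_-$. The dual graph $\cG$ is connected. It
has vertices $\cV=\cV_+\sqcup\cV_-$, edges $\cE$, and endpoint maps
$\pi_\pm:\cE\to\cV_\pm$. Let $\Lambda$ be a commutative $\ZZ_l$-algebra of finite
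cardinality.

Put $Y^\circ=Y_+\setminus\cE=Y\setminus Y_-$. The connecting map
$\delta:\Lambda^\cE\to\rH^1_c(Y^\circ,\Lambda)$ of the pair $(Y_+,\cE)$ is onto, with
kernel $\pi_+^*\Lambda^{\cV_+}$. The sequence of the pair $(Y,Y_-)$ and proper base
change then give the usual identification
\[
\rH^1(\fX,\Lambda)=\rH^1(Y,\Lambda)
=\Lambda^\cE/(\pi_+^*\Lambda^{\cV_+}+\pi_-^*\Lambda^{\cV_-})=\rH^1(\cG,\Lambda),
\]
in which the class of $\psi\in\Lambda^\cE$ is the image of $\delta\psi$.

For $a\in\Lambda^\cV$ write $a_\pm(e)=a(\pi_\pm e)$. Call $a$ \emph{harmonic} if
\[
\sum_{e\ni z}\frac{a_+(e)-a_-(e)}{w(e)}=0\qquad\text{for every }z\in\cV,
\]
and let $\Harm(\Lambda)$ be the module of harmonic functions. By Kummer theory a class
$x\in\rH^1(X_L,\Lambda(1))$ restricts to an element of $L(X_L)^\times\otimes\Lambda$.
Its valuations along the $Y_z$ form a function $\ord(x)\in\Lambda^\cV$.

\begin{proposition}\label{prop:ord}
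There is an exact sequence
\[
0\to\rH^1(\cG,\Lambda)(1)\to\rH^1(X_L,\Lambda(1))
\xrightarrow{\ \ord\ }\Harm(\Lambda)\to0 .
\]
\end{proposition}

\begin{proof}
Let $j:X_L\to\fX$ be the inclusion. As $\fX$ is normal, $j_*\Lambda=\Lambda$. Let $A$
be the strict henselization of $\fX$ at a point of $Y$. The group $A^\times$ is
$l$-divisible. The divisor class group of $A$ is trivial at a smooth point and cyclic
of order $w(e)$ at a node $e$, so its order is prime to $l$. Hence
$\operatorname{Pic}A[1/p]$ has order prime to $l$, and the valuations along the
branches of $Y$ embed $A[1/p]^\times/A^\times$ in $\ZZ$ or $\ZZ^2$ with index prime to
$l$. The Kummer sequence now shows that
\begin{equation}\label{eq:R1}
\ord:R^1j_*\Lambda(1)\xrightarrow{\ \sim\ }\bigoplus_{z\in\cV}\Lambda_{Y_z}.
\end{equation}
By proper base change, the low degree terms of the Leray sequence of $j$ read
\[
0\to\rH^1(Y,\Lambda(1))\to\rH^1(X_L,\Lambda(1))\xrightarrow{\ \ord\ }\Lambda^\cV
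\xrightarrow{\ d\ }\rH^2(Y,\Lambda(1))=\Lambda^\cV .
\]
Let $m$ be the least common multiple of the $w(e)$, a unit in $\Lambda$. The divisor
$mY_z$ is Cartier, and $d$ sends $m\mathbf 1_z$ to its Chern class, up to sign. Thus
$\pm d$ is the intersection matrix of the components. Its $(z,z')$ entry for $z\ne z'$
is $\sum1/w(e)$, summed over the edges joining $z$ to $z'$. Its rows sum to zero,
because $\sum_zY_z$ is the divisor of $p$. So $\ker d=\Harm(\Lambda)$.
\end{proof}

\subsection{The triple cup product}
This subsection is needed only for Theorem \ref{thm:B}. If $Z/L$ is smooth, proper and
geometrically connected of dimension $d$, Hochschild--Serre gives a trace
\[
\tr_Z:\rH^{2d+1}(Z,\Lambda(d+1))
=\rH^1\bigl(L,\rH^{2d}(\overline Z,\Lambda(d+1))\bigr)=\rH^1(L,\Lambda(1))=\Lambda .
\]
It commutes with proper pushforward, since the geometric trace does.

\begin{proposition}\label{prop:cup}
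Let $\psi\in\rH^1(\cG,\Lambda)$ and $x,y\in\rH^1(X_L,\Lambda(1))$. With $a=\ord(x)$
and $b=\ord(y)$,
\[
\tr_{X_L}(\psi\cup x\cup y)
=\pm\sum_{e\in\cE}\frac{\psi(e)}{w(e)}\bigl(a_+(e)b_-(e)-a_-(e)b_+(e)\bigr).
\]
\end{proposition}

\begin{proof}
Put $\beta=x\cup y$, and let $\gamma\in\rH^1(Y^\circ,\Lambda(1))$ be its residue along
$Y^\circ$, where $\fX$ is smooth. We first show that
\begin{equation}\label{eq:residue}
\tr_{X_L}(\psi\cup\beta)=\pm\sum_{e\in\cE}\psi(e)\res_e(\gamma).
\end{equation}
Let $g:\fX\to\operatorname{Spec}\cO_L$ be the structure map, $i:Y\to\fX$ the
inclusion, and $K=g^!\Lambda(1)[2]$. Where $g$ is smooth, $K=\Lambda(2)[4]$. By purity
for $\cO_L$, the complex $i^!K$ is the dualizing complex $K_Y$ of $Y$. The localization
sequence of $K$ therefore has boundary maps
\[
\partial:\rH^r(X_L,\Lambda(2))\to\rH^{r-3}(Y,K_Y),
\]
and $\partial\beta|_{Y^\circ}=\gamma$. The adjunction map $Rg_*K\to\Lambda(1)[2]$
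carries this sequence to the localization sequence of $\cO_L$. Hence
$\tr_{X_L}=\pm\tr_Y\circ\,\partial$ in degree $3$, where
$\tr_Y:\rH^0(Y,K_Y)\to\Lambda$ is the geometric trace. Since $\psi$ extends to $\fX$,
cup product with $\psi$ commutes with $\partial$ up to sign. On $Y$ the class $\psi$
comes from $\delta\psi\in\rH^1_c(Y^\circ,\Lambda)$. Therefore
\[
\tr_{X_L}(\psi\cup\beta)=\pm\tr_Y(\psi\cup\partial\beta)
=\pm\tr_{Y^\circ}(\delta\psi\cup\gamma).
\]
Under Poincar\'e duality on $Y^\circ$, the map $\delta$ is adjoint to the residue map
$\rH^1(Y^\circ,\Lambda(1))\to\Lambda^\cE$. This proves \eqref{eq:residue}.

We may compute $\res_e(\gamma)$ on the strict henselization $A$ at $e$. Drop $e$ from
the notation, and write $(u),(v)$ for the Kummer classes of $u,v$. Their orders along
the two branches are $(w,0)$ and $(0,w)$. By \eqref{eq:R1}, on $A[1/p]$ we have
\[
x=\frac{a_+}{w}(u)+\frac{a_-}{w}(v),\qquad
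y=\frac{b_+}{w}(u)+\frac{b_-}{w}(v).
\]
Classes of degree one anticommute, and have square zero because $l$ is odd. So
\[
\beta=\frac{a_+b_--a_-b_+}{w^2}\,(u)\cup(v).
\]
The residue of $(u)\cup(v)$ along $Y_+$ is $w$ times the Kummer class of $v|_{Y_+}$,
and $v|_{Y_+}$ is a uniformizer at $e$. Thus
$\res_e(\gamma)=\pm(a_+b_--a_-b_+)/w$.
\end{proof}

\section{Arithmetic level raising for Shimura curves}

\subsection{Shimura curves and Shimura sets}
The curve $X$ is smooth, projective and geometrically connected. For a prime
$q\nmid Npl$ the correspondence $T_q$ is its own transpose and acts by $q+1$ on
$\rH^0(\Xb)$ and $\rH^2(\Xb)$. On $\rH^1(\Xb,\cO(1))$ the Eichler--Shimura relation
$\mathrm{Frob}_q^2-T_q\mathrm{Frob}_q+q=0$ holds. The operator $U_p$ is the
Atkin--Lehner involution of $X$ at $p$.

On the Shimura sets, the pairing $\sum_z\phi(z)\phi'(z)/w(z)$ is perfect over $\cO$
and makes each Hecke correspondence adjoint to its transpose. The Atkin--Lehner
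involution $\omega$ of $X^B_0(p)$ at $p$ preserves $w$ and exchanges $\pi_+$ and
$\pi_-$. For $z\in X^B$ we have
\begin{equation}\label{eq:Tp}
\sum_{\pi_+e=z}\frac{w(z)}{w(e)}=p+1,\qquad
\sum_{\pi_+e=z}\frac{w(z)}{w(e)}\,\phi(\pi_-e)=(T_p\phi)(z).
\end{equation}

\subsection{Cerednik--Drinfeld uniformization}\label{sec:CD}
We use the following classical facts. For (a)--(c) see \cite[Chapter III]{BC},
\cite{Ku}, \cite[\S4]{JL} and \cite[\S4]{Ri}. For (d) see
\cite[IX, \S\S11--12]{SGA7}.
\begin{enumerate}
\item[(a)] The curve $X$ has a model over $\ZZ_p$ whose base change to $\cO_L$ is as
in \S\ref{sec:setup}, with $\cV_\pm=X^B$ and $\cE=X^B_0(p)$, and with $\pi_\pm$ and $w$
as in the introduction.
\item[(b)] The Hecke correspondences away from $p$ extend to this model and induce the
Hecke correspondences of the Shimura sets. Thus the sequence of
Proposition \ref{prop:ord} is Hecke equivariant.
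\item[(c)] Frobenius and $U_p$ induce the same involution of $\cG$. It exchanges the
two copies of $X^B$ by the identity map, and acts on $\cE$ by $\omega$.
\item[(d)] We have $\cX=\rH_1(\cG,\cO)\subset\cO^\cE$, and $\Phi$ is the cokernel of
the map $\cX\to\rH^1(\cG,\cO)$ given by multiplication by $w$.
\end{enumerate}

\subsection{Ramified level raising on Shimura curves}
The next lemma is a version over $\cO_n$ of the theorem of Boston--Lenstra--Ribet
\cite{BLR}, and the proof follows their method.

\begin{lemma}\label{lem:BLR}
Let $\rho:G\to\mathrm{GL}_2(\cO_n)$ be residually absolutely irreducible. Let $D$ be an
$\cO_n[G]$-module killed by $g^2-\tr\rho(g)\,g+\det\rho(g)$ for all $g\in G$. Then
$D\cong\rho\otimes W$ for an $\cO_n$-module $W$ with trivial action.
\end{lemma}

\begin{proof}
By Burnside's theorem and Nakayama's lemma, $\rho:\cO_n[G]\to M_2(\cO_n)$ is onto. By
Morita equivalence it suffices to show that its kernel kills $D$. Extend
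$g^\dagger=\det\rho(g)\,g^{-1}$ linearly to an anti-involution of $\cO_n[G]$. By
hypothesis and linearity, $a+a^\dagger=\tr\rho(a)$ on $D$ for every $a$. So for
$a\in\ker\rho$ and arbitrary $b,c$ we have, as operators on $D$,
\[
ab=-(ab)^\dagger=b^\dagger a,\qquad abc=c^\dagger b^\dagger a=c^\dagger ab=acb .
\]
Taking $b=a$ in the first identity gives $a^2=-a^2$, so $a^2=0$ on $D$. Choose $b,c$
so that $d=bc-cb$ has image $\mathrm{diag}(1,-1)$. Then $d^2-1\in\ker\rho$ is nilpotent
on $D$, so $d$ is invertible on $D$. The second identity says $ad=0$ on $D$. Hence $a$
kills $D$.
\end{proof}

Fix one form $f=f_i$ satisfying the hypotheses of Theorem \ref{thm:A}. Abbreviate
$I=I_{i,n}$ and $I'=I^{[p]}_{i,n}$, and drop the index $i$ elsewhere. Let $\rho$ be the
Galois representation of $f$ modulo $\varpi^n$. By irreducibility, Chebotarev and
Brauer--Nesbitt, there is a prime $q\nmid Npl$ with $a_q(f)\not\equiv q+1\pmod\varpi$.
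Put
\begin{equation}\label{eq:t}
t=\frac{T_q-q-1}{a_q(f)-q-1}.
\end{equation}
Then $t\equiv1\pmod{I'}$, and $t$ kills $\rH^0(\Xb)$, $\rH^2(\Xb)$ and the constant
functions. Note that
\begin{itemize}
\item[($*$)] a surjection of Hecke modules whose kernel is killed by $t$ is bijective
on $I'$-torsion.
\end{itemize}
Indeed, the inverse sends an element to $t$ times any lift of it.

The following theorem is essentially
\cite[Theorems 5.15, 5.17 and Corollary 5.18]{BD}. The idea of obtaining multiplicity
one from the reduction at $p$ goes back to Mazur and Ribet \cite{Ri}.

\begin{theorem}\label{thm:curve}
Let $D=\rH^1(\Xb,\cO_n(1))[I']$.
\begin{enumerate}
\item Restriction identifies $\rH^1(X_L,\cO_n(1))[I']$ with $D$. There is a canonical
decomposition $D=C(1)\oplus P$, in which $\phi\in P$ corresponds to a class $x_\phi$
with $\ord(x_\phi)=(\phi,\epsilon\phi)$.
\item The modules $C$ and $P$ are free of rank $1$ over $\cO_n$, and $F$ acts on both
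by $\epsilon$. The module $\rT$ is isomorphic to $\rho$, and
\[
\rT=C^*\oplus P^*(1)
\]
as an unramified $G_{\QQ_p}$-module.
\item Canonically, $C^*=\cX/I'$ and $P^*=\Phi/I'=S^B_2(N^+,\cO)/I$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Eichler--Shimura and Chebotarev, Lemma \ref{lem:BLR} applies to $D$. So
$D\cong\rho\otimes W$ for some $W$, and $D$ is unramified at $p$. The first assertion
now follows by applying ($*$) to the Hochschild--Serre sequence
\[
0\to\rH^1\bigl(L,\rH^0(\Xb,\cO_n(1))\bigr)\to\rH^1(X_L,\cO_n(1))
\to\rH^1(\Xb,\cO_n(1))^{G_L}\to0 .
\]
By (c), the operator $FU_p$ acts by $p$ on the left term of
Proposition \ref{prop:ord} and by $1$ on the right term. As $p-1$ is a unit, its
eigenspaces split that sequence Hecke equivariantly. Hence
\[
D=C(1)\oplus\Harm(\cO_n)[I'].
\]
A function on $\cV$ on which $U_p=\epsilon$ has the form $(\phi,\epsilon\phi)$. By
\eqref{eq:Tp} it is harmonic exactly when $T_p\phi=\epsilon(p+1)\phi$, that is,
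$T_p\phi=a_p(f)\phi$. So $\Harm(\cO_n)[I']=P$.

(2) The weighted pairing gives $P^*=S^B_2(N^+,\cO)/I$. By the freeness hypothesis this
is isomorphic to $\TT/I=\cO_n$. By (c), $P$ and $C(1)$ are the eigenspaces of $F$ on
$D$ for $\epsilon$ and $\epsilon p$. On the other hand $\rho(F)$ has characteristic
polynomial $(x-\epsilon)(x-\epsilon p)$, whose roots differ by a unit. So each
eigenspace of $F$ on $\rho\otimes W$ is isomorphic to $W$. Therefore
$C\cong W\cong P\cong\cO_n$. Poincar\'e duality gives $\rT=D^*(1)$, and
$\rho^*(1)\cong\rho$.

(3) The equality $C^*=\cX/I'$ is the duality between $\rH^1(\cG)$ and $\rH_1(\cG)$. By
(d), $\Hom_\cO(\Phi,\cO_n)$ consists of the cycles $c\in\rH_1(\cG,\cO_n)$ for which
$wc$ is a coboundary. These are the functions $(a_+-a_-)/w$ with $a$ harmonic. So
$\Hom_\cO(\Phi,\cO_n)$ is the quotient of $\Harm(\cO_n)$ by the constants. By ($*$) its
$I'$-torsion is $P$.
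\end{proof}

In particular $\rT$ is a faithful $\cO_n$-module. So $I'$ is the kernel of a surjection
from the $pN^-$-new Hecke algebra of level $Np$ onto $\cO_n$, which is how it is
defined in \cite{W1}.

\section{Arithmetic level raising for the triple product}\label{sec:triple}

In this section $\Lambda=\cO_n$. One may also use a ring $\cO_i$ for each $f_i$, as in
\cite[\S4.3]{W1}. In that case let $\Lambda$ be the tensor product over $\ZZ_l$ of the
three rings $\cO_i/\varpi_i^n$, and extend the free modules $\rT_i$, $C_i$, $P_i$ to
$\Lambda$. The arguments are unchanged.

\subsection{Proof of the arithmetic level raising}\label{sec:raising}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:curve}, $\rM$ is unramified at $p$ and
\[
\rM(-2)=\bigoplus_{J\subset\{1,2,3\}}
\Bigl(\bigotimes_{i\notin J}C_i^*\otimes\bigotimes_{i\in J}P_i^*\Bigr)(|J|-2).
\]
Frobenius acts on the summand indexed by $J$ through
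$\epsilon_1\epsilon_2\epsilon_3\,p^{|J|-2}=p^{|J|-2}$. Since $l\nmid p^2-1$, this
scalar differs from $1$ by a unit unless $|J|=2$. So \eqref{eq:sing} gives
\begin{equation}\label{eq:summands}
\rH^1_\sing(\QQ_p,\rM(-1))=\rM(-2)^{F=1}
=\bigoplus_{j=1}^3C_j^*\otimes P_{j+1}^*\otimes P_{j+2}^* .
\end{equation}
Each factor is free of rank $1$ and is identified in Theorem \ref{thm:curve}(3). The
middle isomorphism of the theorem comes from a choice of isomorphisms
$C_j^*\cong P_j^*$.
\end{proof}

\begin{remark}
Over $\QQ_{p^2}$ one takes the invariants of $F^2$. The answer is the same if
$l\nmid p^2+1$. Otherwise $J=\emptyset$ contributes an extra summand
$\Lambda[p^2+1]\ne0$. So the intermediate statement over $\QQ_{p^2}$ in
\cite[Theorem 4.7]{W1} holds exactly when $l\nmid p^2+1$.
\end{remark}

\subsection{Diagonal cycle classes and the first reciprocity law}\label{sec:diag}
Let $\theta:X\to X^3$ be the diagonal map, with image $\Delta$. Let $t_i$ be the
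operator \eqref{eq:t} for $f_i$, and put $\mathbf t=t_1\times t_2\times t_3$. This
operator kills every K\"unneth component of $\rH^*(\Xb^3)$ other than
$\rH^1(\Xb)^{\otimes3}$. So the class
\[
\zeta=\mathbf t\cl(\Delta)\in\rH^4(X^3,\Lambda(2))
\]
vanishes on $\Xb^3$, and Hochschild--Serre assigns to it an element of
$\rH^1(\QQ,\rH^3(\Xb^3,\Lambda(2)))$. Its image in $\rH^1(\QQ,\rM(-1))$ is
$\Theta^{[p]}_n$. Because $\mathbf t$ acts on $\rM$ as the identity, this is the class
that \cite{W1} obtains from $\cl(\Delta)$ by localization.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Regard $\psi_1$ as a class in $\rH^1(X_L,\Lambda)$, and form the external product
\[
\xi=\psi_1\times x_{\phi_2}\times x_{\phi_3}\in\rH^3(X_L^3,\Lambda(2)).
\]
Its $i$-th factor is killed by $I^{[p]}_{i,n}$, so $\mathbf t\xi=\xi$. Cup product with
the restriction of $\xi$ to $\Xb^3$ is a map
$\rH^3(\Xb^3,\Lambda(2))\to\Lambda(1)$. By Theorem \ref{thm:curve} it factors through
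$\rM(-1)$. There it is the functional $\pm\psi_1\otimes\phi_2\otimes\phi_3$ on the
summand $J=\{2,3\}$, and zero on the other summands. The Hochschild--Serre spectral
sequence over $L$ is multiplicative, so
\[
(\partial^{(1)}_p\Theta^{[p]}_n,\ \psi_1\otimes\phi_2\otimes\phi_3)
=\pm\tr_{X^3_L}(\zeta\cup\xi).
\]
Since $\mathbf t$ is its own transpose and fixes $\xi$, the projection formula gives
\[
\tr_{X^3_L}(\zeta\cup\xi)=\tr_{X^3_L}(\cl(\Delta)\cup\xi)=\tr_{X_L}(\theta^*\xi)
=\tr_{X_L}(\psi_1\cup x_{\phi_2}\cup x_{\phi_3}).
\]
Now apply Proposition \ref{prop:cup} with $a=(\phi_2,\epsilon_2\phi_2)$ and
$b=(\phi_3,\epsilon_3\phi_3)$. A cyclic permutation of three classes of degree one
introduces no sign, so the cases $j=2,3$ are identical.
\end{proof}

\begin{remark}
We explain how the period $\mathbf I=\sum_z f_1^B(z)f_2^B(z)f_3^B(z)/w(z)$ of level
$N^+$ enters. Let $\phi_i$ be the reduction of $f_i^B$. For a function $h$ on
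$X^B_0(p)$ put
\[
\mathbf J(h)=\sum_e h(e)f_2^B(\pi_+e)f_3^B(\pi_-e)/w(e).
\]
The involution $U_p$ reverses the orientation of the edges. So $\psi_1$ has a
representative with $\psi_1\circ\omega=-\epsilon_1\psi_1$. Substituting $\omega e$ for
$e$ in the second term turns the sum in Theorem \ref{thm:B} into
$2\epsilon_3\mathbf J(\psi_1)$.

Put $\mu_i=p+1-\epsilon_ia_p(f_i)\neq0$. Suppose that $g^B\in S^B_2(pN^+,\cO)$ is a
transfer of a newform of level $Np$ lifting the eigensystem of $I^{[p]}_{1,n}$, and
that
\[
\psi=(\pi_+^*f_1^B-\epsilon_1\pi_-^*f_1^B-g^B)/\mu_1
\]
is $\cO$-valued. The class of $\psi$ in the torsion-free module $\rH^1(\cG,\cO)$ is the
eigenvector $-g^B/\mu_1$, so $\psi$ reduces to an element of $C_1$. By \eqref{eq:Tp},
\[
2\epsilon_3\mathbf J(\psi)
=\frac{2}{\mu_1}\bigl((\mu_2-\mu_3)\,\mathbf I-\epsilon_3\mathbf J(g^B)\bigr).
\]
In this situation the residue combines $\mathbf I$ with a period of the triple in
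which only the first form has been raised.
\end{remark}

\section{The symmetric cube case}\label{sec:cube}

\subsection{Vanishing of the diagonal class}
It is well known that the $\rH^1(\Xb)^{\otimes 3}$-component of the Gross--Schoen class
\cite{GS} lies in the third exterior power; compare the vanishing criteria of
\cite{QZ}. We apply this symmetry modulo $\varpi^n$.

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Take $t_1=t_2=t_3$ in \S\ref{sec:diag}. Then $\zeta$ is invariant under the action of
the symmetric group $S_3$ on $X^3$. By the sign rule in the K\"unneth formula,
$\sigma\in S_3$ acts on $\rH^1(\Xb)^{\otimes3}$, and hence on $\rM=\rT^{\otimes3}$, as
$\sgn(\sigma)$ times the permutation of the tensor factors. So $6\Theta^{[p]}_n$ is the
image of $\Theta^{[p]}_n$ under the antisymmetrizer of $\rT^{\otimes3}$. The
antisymmetrizer is zero, since $\rT$ is free of rank $2$. As $l\geq5$, we get
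$\Theta^{[p]}_n=0$.
\end{proof}

This agrees with Theorem \ref{thm:B}, whose right side vanishes as soon as $f_2=f_3$.

\subsection{An example of level 37}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
For $N^-=37$ and $N^+=1$, the set $X^B$ has three points, all with $w=1$. The Brandt
matrix at $2$ is (see \cite{Me})
\[
T_2=\begin{pmatrix}1&1&1\\1&0&2\\1&2&0\end{pmatrix}.
\]
It has eigenvectors $(1,1,1)$, $(0,1,-1)$ and $f^B=(2,-1,-1)$, with eigenvalues $3$,
$-2$ and $0$. The newform $f$ with $a_2(f)=0$ belongs to the elliptic curve
\[
y^2+y=x^3+x^2-3x+1
\]
of discriminant $37$. This curve has $3$ points over $\FF_2$ and $45$ points over
$\FF_{47}$, so $a_{47}(f)=3$. We check the hypotheses for $l=5$.
\begin{itemize}
\item Frobenius at $2$ has characteristic polynomial $x^2+2$, which is irreducible
modulo $5$. So the residual representation is irreducible. Being odd, it is absolutely
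irreducible.
\item Modulo $5$, zero is a simple eigenvalue of $T_2$. So $S^B_2(1,\ZZ_5)_\fm$ has
rank $1$ over $\ZZ_5$, and $\TT_\fm=\ZZ_5$.
\item We have $5\nmid47^2-1$ and $5\mid47+1-a_{47}(f)$. So $47$ is $1$-admissible, with
all $\epsilon_i=1$.
\item The curve has split multiplicative reduction at $37$. So the local root number of
the triple product at $37$ is $-a_{37}(f)^3=-1$ by \cite[\S1]{GK}. The global root
number is then $+1$, as is assumed throughout \cite{W1}.
\end{itemize}
The line $P_i$ is spanned by the reduction of $f^B$. For
$\phi_1=\phi_2=\phi_3=f^B$, the right side of \eqref{eq:wang} is
\[
48^3\,(8-1-1)\equiv2\pmod5 .
\]
The left side is zero by part (1).
\end{proof}

\begin{remark}
In the proof of \cite[Theorem 4.12]{W1}, the image of the diagonal tensor
$\sum_e e\otimes e\otimes e$ under a tensor product of three maps is evaluated one
factor at a time, and each factor contributes $p+1$. This step is not valid, since the
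diagonal tensor is not the tensor cube of $\sum_e e$. Theorem \ref{thm:C} shows that
replacing $(p+1)^3$ by another unit does not repair the formula.
\end{remark}

\begin{thebibliography}{SGA7}

\bibitem[BD]{BD} M.~Bertolini and H.~Darmon, \emph{Iwasawa's main conjecture for
elliptic curves over anticyclotomic $\ZZ_p$-extensions}, Ann. of Math. \textbf{162}
(2005), 1--64.

\bibitem[BLR]{BLR} N.~Boston, H.~W.~Lenstra and K.~Ribet, \emph{Quotients of group
rings arising from two-dimensional representations}, C. R. Acad. Sci. Paris S\'er. I
\textbf{312} (1991), 323--328.

\bibitem[BC]{BC} J.-F.~Boutot and H.~Carayol, \emph{Uniformisation $p$-adique des
courbes de Shimura: les th\'eor\`emes de \v Cerednik et de Drinfeld}, Ast\'erisque
\textbf{196--197} (1991), 45--158.

\bibitem[CEL]{CEL} D.~Corey, J.~Ellenberg and W.~Li, \emph{The Ceresa class: tropical,
topological, and algebraic}, arXiv:2009.10824.

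\bibitem[DH]{DH} M.~Doig and P.~Horn, \emph{On the intersection ring of graph
manifolds}, arXiv:1412.3990.

\bibitem[GK]{GK} B.~Gross and S.~Kudla, \emph{Heights and the central critical values
of triple product $L$-functions}, Compositio Math. \textbf{81} (1992), 143--209.

\bibitem[GS]{GS} B.~Gross and C.~Schoen, \emph{The modified diagonal cycle on the
triple product of a pointed curve}, Ann. Inst. Fourier \textbf{45} (1995), 649--679.

\bibitem[Ha]{Ha} R.~Hain, \emph{Torelli groups and geometry of moduli spaces of
curves}, arXiv:alg-geom/9403015.

\bibitem[Jo]{Jo} D.~Johnson, \emph{A survey of the Torelli group}, Contemp. Math.
\textbf{20} (1983), 165--179.

\bibitem[JL]{JL} B.~Jordan and R.~Livn\'e, \emph{Local Diophantine properties of
Shimura curves}, Math. Ann. \textbf{270} (1985), 235--248.

\bibitem[Ku]{Ku} A.~Kurihara, \emph{On some examples of equations defining Shimura
curves and the Mumford uniformization}, J. Fac. Sci. Univ. Tokyo Sect. IA \textbf{25}
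(1979), 277--300.

\bibitem[Liu]{Liu} Y.~Liu, \emph{Bounding cubic-triple product Selmer groups of
elliptic curves}, arXiv:1511.08268.

\bibitem[Me]{Me} J.-F.~Mestre, \emph{La m\'ethode des graphes. Exemples et
applications}, in: Class numbers and fundamental units of algebraic number fields
(Katata, 1986), 217--242.

\bibitem[QZ]{QZ} C.~Qiu and W.~Zhang, \emph{Vanishing results in Chow groups for the
modified diagonal cycles}, arXiv:2209.09736.

\bibitem[Ri]{Ri} K.~Ribet, \emph{On modular representations of
$\mathrm{Gal}(\overline{\QQ}/\QQ)$ arising from modular forms}, Invent. Math.
\textbf{100} (1990), 431--476.

\bibitem[SGA7]{SGA7} A.~Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie
alg\'ebrique I}, Lecture Notes in Math. \textbf{288}, Springer, 1972.

\bibitem[SS]{SS} A.~Shnidman and N.~Sweeting, \emph{Nonvanishing of modified diagonal
classes via semistable reduction}, arXiv:2612.00336.

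\bibitem[W1]{W1} H.~Wang, \emph{Arithmetic level raising on triple product of Shimura
curves and Gross--Schoen diagonal cycles I: Ramified case}, arXiv:2004.00555 (April
2020).

\bibitem[W2]{W2} H.~Wang, \emph{Arithmetic level raising on triple product of Shimura
curves and Gross--Kudla--Schoen diagonal cycles II: Bipartite Euler system},
arXiv:2004.14916.

\end{thebibliography}
\end{document}
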